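\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Restricted Isometry bound\\
on the Post Selection Inference constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Post-Selection Inference (PoSI) constant determines how wide regression
confidence intervals must be to remain valid after arbitrary model selection.
For sparse models, Bachoc, Blanchard and Neuvial bounded it in terms of the
Restricted Isometry Property (RIP) constant of the design matrix.

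We give a short, self-contained proof of their bound, with smaller constants.
A deterministic inequality reduces all the submodel statistics to the $p$
marginal ones, which are then handled by a single truncation. The proof does
not count models, does not estimate normalization errors and does not invoke
the Gaussian maximal inequality. An example shows that the resulting bound is
asymptotically exact, constant included, in a wide range of settings.
\end{abstract}

\section{Introduction}

Classical confidence intervals can lose their coverage when the model is
chosen from the data. In Gaussian linear regression with an $n\times p$ design
matrix $X$, Berk et al.\ \cite{Berk} restore it by covering all coefficients
of all candidate models at once. The length of their intervals is proportional
to the PoSI constant, a quantile of the largest of the corresponding
$t$-statistics.

This constant is of order $\sqrt{\log p}$ for orthogonal designs \cite{Berk}.
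Bachoc, Blanchard and Neuvial \cite{BBN} quantified what happens near
orthogonality. For models with at most $s$ variables and a design with RIP
constant $\delta<1$, their main theorem bounds the expectation of the largest
statistic, in the case of known variance, by
\begin{equation}\label{eq:BBN}
  \sqrt{2\log(2p)}
  +2\delta\,\frac{\sqrt{1+\delta}}{1-\delta}\,\sqrt{2s\log(6p/s)} .
\end{equation}
Their proof shows that the unit vector defining each statistic is close to a
normalized column of $X$. It then applies a maximal inequality to the family
of all the differences, whose cardinality has to be estimated. The result is
discussed further in \cite{Kuniform,Kvalid}; we know of no other proof of it.

In this paper we prove \eqref{eq:BBN} by working only with the $p$ statistics
of the one-variable models. Up to a term of order $\delta$, every submodel
statistic is at most the largest of them, and that term is controlled by the
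$s$ largest. One elementary estimate on the $k$ largest statistics, used with
$k=1$ and $k=s$, therefore gives both terms of the bound. The first term comes
out slightly smaller than in \eqref{eq:BBN}, and the second is more than
halved. As a complement, we show that its new constant is optimal as
$\delta\to0$.

Section~\ref{sec:setting} fixes the notation. Section~\ref{sec:upper} states
the upper bound and relates its proof to earlier work. Section~\ref{sec:lower}
contains the lower bound, which plays no role in that proof. Proofs are
collected in the appendix; that of the main result is the whole of
Appendix~\ref{app:upper}.

\section{Settings and notation}\label{sec:setting}

\subsection{PoSI confidence intervals}

We use the framework of \cite{Berk,BBN}. One observes
$Y\sim\mathcal N(\mu,\sigma^2I_n)$, and $X$ is a fixed $n\times p$ matrix with
non-zero columns $X_1,\dots,X_p$. For an integer $1\le s\le p$, let $\cM_s$ be
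the family of non-empty subsets of $\{1,\dots,p\}$ with at most $s$ elements.
Given $M\in\cM_s$, we write $X_M$ for the matrix with columns $(X_j)_{j\in M}$
and $z_M$ for the restriction to $M$ of a vector $z\in\R^p$. Coordinates keep
their labels under restriction, and $e_i$ is the basis vector with label $i$.
The norm $\|\cdot\|$ is Euclidean, and $x_+=\max(x,0)$.

Suppose that $G_M=X_M^tX_M$ is invertible for all $M\in\cM_s$, and set
\[
  v_{M,i}=X_MG_M^{-1}e_i,\qquad w_{M,i}=v_{M,i}/\|v_{M,i}\|,\qquad i\in M .
\]
The coefficient of variable $i$ in model $M$ is $v_{M,i}^t\mu$, and its least
squares estimator is $v_{M,i}^tY$.

\begin{definition}
Let $\xi\sim\mathcal N(0,I_n)$ and
\[
  \gamma_{\cM_s,\infty}=\max_{M\in\cM_s,\ i\in M}|w_{M,i}^t\xi| .
\]
Let $N>0$ be independent of $\xi$, with $rN^2\sim\chi^2_r$, or $N=1$ if
$r=\infty$. For $\alpha\in(0,1)$, the PoSI constant $K(X,\cM_s,\alpha,r)$ is
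the $1-\alpha$ quantile of $\gamma_{\cM_s,\infty}/N$.
\end{definition}

If $\hat\sigma$ is distributed as $\sigma N$ and independent of $X^tY$, the
intervals $v_{M,i}^tY\pm\hat\sigma\|v_{M,i}\|K(X,\cM_s,\alpha,r)$ cover all
the coefficients simultaneously with probability at least $1-\alpha$.

\subsection{Order of magnitude of the PoSI constant}

As in \cite{BBN}, the quantity to be bounded is $\E[\gamma_{\cM_s,\infty}]$.
Indeed, for a $1$-Lipschitz function $F$ and $t>0$, each of the events
$\pm(F(\xi)-\E[F(\xi)])\ge t$ has probability at most $e^{-t^2/2}$
\cite[Theorem~5.6]{BLM}. Since $\gamma_{\cM_s,\infty}$ is such a function of
$\xi$,
\begin{equation}\label{eq:quantile}
  -\sqrt{2\log\tfrac1{1-\alpha}}
  \;\le\; K(X,\cM_s,\alpha,\infty)-\E[\gamma_{\cM_s,\infty}]
  \;\le\; \sqrt{2\log\tfrac1\alpha}.
\end{equation}
We use this fact only in Corollary~\ref{cor:sharp}.

\section{Upper bound under RIP conditions}\label{sec:upper}

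\subsection{Main result}

Let $\mathrm{corr}(G_M)$ be the Gram matrix of the normalized columns
$X_j/\|X_j\|$, $j\in M$. The RIP constant used in \cite{BBN} is
\[
  \delta(X,s)=\max_{M\in\cM_s}\|\mathrm{corr}(G_M)-I\|_{op}.
\]
The condition $\delta(X,s)<1$ makes every $G_M$ invertible. It is implicit in
\eqref{eq:BBN}, which is undefined for $\delta=1$ and negative for $\delta>1$.
No relation between $n$ and $p$ is required below.

\begin{theorem}\label{thm:main}
Let $X$ be an $n\times p$ matrix with non-zero columns, let $1\le s\le p$, and
suppose that $\delta=\delta(X,s)<1$. Then
\[
  \E[\gamma_{\cM_s,\infty}]
  \le\sqrt{1+2\log p}+\frac{\delta}{1-\delta}\sqrt{s+2s\log(p/s)} .
\]
\end{theorem}

Because $1<2\log2$, the right-hand side is at most
\[
  \sqrt{2\log(2p)}+\frac{\delta}{1-\delta}\sqrt{2s\log(2p/s)},
\]
which is bounded term by term by \eqref{eq:BBN}. Thus Theorem~\ref{thm:main}
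contains the main theorem of \cite{BBN}, for all values of the parameters.

The proof involves the marginal statistics and the Euclidean norm of the $k$
largest of them in absolute value:
\begin{equation}\label{eq:Sk}
  z_j=\frac{X_j^t\xi}{\|X_j\|},\qquad
  S_k=\max_{M\in\cM_k}\|z_M\|,\qquad 1\le j,k\le p .
\end{equation}
It consists of the two inequalities
\begin{equation}\label{eq:two}
  \gamma_{\cM_s,\infty}\le S_1+\frac{\delta}{1-\delta}\,S_s
  \qquad\text{and}\qquad
  \E[S_k^2]\le k+2k\log(p/k).
\end{equation}
The first holds for every $\xi\in\R^n$. The second uses only that each $z_j$
is standard normal, whatever the dependence between them.

\subsection{Comparison with earlier arguments}

We share with \cite{BBN} the reduction to unit columns and the splitting
$G_M^{-1}=I+(G_M^{-1}-I)$. From there, the proof in \cite{BBN} bounds
$\|v_{M,i}-X_i\|$ through a product of three matrices, and transfers this
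bound to $\|w_{M,i}-X_i\|$ by estimating the effect of normalization. It then
normalizes the differences $w_{M,i}-X_i$ in turn, applies the Gaussian maximal
inequality to them and to the columns, and estimates the sum
$\sum_{k\le s}k\binom pk$.

Two observations remove these steps. First, $\|v_{M,i}\|\ge1$ for unit
columns, so normalization can only shrink a statistic and may be ignored.
Second, if $G_M^{-1}-I$ is applied to the vector $z_M$ instead of the matrix
$X_M$, the bound depends on the model only through $\|z_M\|$. The worst model
is then found by sorting $p$ numbers, and nothing remains to be counted.

Taken separately, the ingredients are known. The inequality $\|v_{M,i}\|\ge1$
is the familiar fact that variance inflation factors are at least one.
Deterministic bounds over sparse submodels, in terms of a RIP-type constant
and of the norm defining $S_k$, were developed by Kuchibhotla et al.\
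\cite{Kuniform} for Euclidean estimation errors. In particular, our bound on
$(G_M^{-1}-I)z_M$ is the simplest case of their perturbation inequality; see
also \cite[Theorem~2.1]{Kall}. Bounding a maximum by a threshold plus the sum
of the excesses over it is a device of Lai and Robbins \cite{LR}, and its form
for the $k$ largest terms can be found in \cite{OT}. Estimates of order
$k\log(2p/k)$ for $S_k^2$ are used in the analysis of the Slope estimator
\cite{BLT}. Our contribution is to combine these facts into \eqref{eq:two}.
All of them are proved in Appendix~\ref{app:upper}.

\subsection{Applicability}

By the first inequality in \eqref{eq:two}, for any $r$ and any
$\delta\in[\delta(X,s),1)$, the constant $K(X,\cM_s,\alpha,r)$ is at most the
$1-\alpha$ quantile of $(S_1+\frac{\delta}{1-\delta}S_s)/N$. One draw of this
variable costs a matrix-vector product and a sort, however large $\cM_s$ is.
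As for the bounds in \cite{BBN}, the practical obstacle is to certify a value
of $\delta$.

\section{Lower bound}\label{sec:lower}

\subsection{Design matrices with a common factor}

The lower bounds of \cite[Example~6.2]{Berk} and \cite[Section~4]{BBN} use one
column having the same correlation $c$ with several orthonormal columns. There
can be at most $1/c^2$ of the latter. We modify this construction by letting
them be slightly correlated with each other, so that all $p-1$ can take part.
For $0<c<1$, let $Z^{(c)}$ be the $p\times p$ matrix with unit columns
\[
  Z_j=\sqrt{1-c^2}\,e_j-c\,e_p\quad(j<p),\qquad Z_p=e_p .
\]

\subsection{A matching lower bound}

Let $a_q\ge0$ be the expected maximum of $q$ independent standard normal
variables. It is classical that $a_q\sim\sqrt{2\log q}$ as $q\to\infty$; see
\cite[Chapter~2]{BLM}.

\begin{proposition}\label{prop:lower}
Let $2\le s\le p$, $0<\delta<1$ and $c=\delta/((1+\delta)\sqrt{s-1})$. The
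design $X=Z^{(c)}$ satisfies $\delta(X,s)\le\delta$ and
\[
  \E[\gamma_{\cM_s,\infty}]
  \ge\frac{\delta}{1+2\delta}\,\sqrt{s-1}\;a_{\lfloor(p-1)/(s-1)\rfloor}.
\]
\end{proposition}

\begin{corollary}[Optimality of the constant]\label{cor:sharp}
Fix $\alpha\in(0,1)$. Let $1\le s_p\le p$ and $\delta_p\in(0,1)$ satisfy, as
$p\to\infty$,
\[
  \delta_p\to0,\qquad p/s_p\to\infty,\qquad
  \delta_p^2s_p\log(p/s_p)/\log p\to\infty .
\]
Then, with the supremum over all designs with $p$ non-zero columns and any
number of rows,
\[
  \sup_{X:\ \delta(X,s_p)\le\delta_p}K(X,\cM_{s_p},\alpha,\infty)
  \sim\delta_p\sqrt{2s_p\log(p/s_p)} .
\]
\end{corollary}

In \cite{BBN}, the upper and lower bounds are matched up to a constant factor
when $\delta_p=O(p^{-\lambda})$ for some $\lambda>0$.
Corollary~\ref{cor:sharp} identifies the constant and needs no such rate of
decay. It covers, for instance, $s_p=\lfloor\sqrt p\rfloor$ and
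$\delta_p=1/\log p$.

\section{Concluding remarks}

Under a RIP condition, the PoSI statistic is controlled by the ordered
marginal statistics, and the orthogonal and sparse terms of \eqref{eq:BBN} are
two cases of the same estimate. Since the reduction is deterministic, other
noise distributions can be treated as soon as $\E[(z_j^2-t)_+]$ can be
bounded. The factor $\delta/(1-\delta)$ is optimal to first order as
$\delta\to0$. We make no claim of optimality for fixed $\delta$.

\section*{Appendix}
\appendix

\section{Proof of the upper bound}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying each column $X_j$ by some $d_j>0$ divides $v_{M,i}$ by $d_i$, and
so changes neither $w_{M,i}$ nor $\delta$. We may thus assume that the columns
have unit norm, so that $z=X^t\xi$ in \eqref{eq:Sk}.

Let $i\in M\in\cM_s$. Since $X_M^tv_{M,i}=e_i$, we have
$1=X_i^tv_{M,i}\le\|v_{M,i}\|$. The eigenvalues of $G_M$ lie in
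$[1-\delta,1+\delta]$, so $\|G_M^{-1}-I\|_{op}\le\delta/(1-\delta)$. Hence
\begin{equation}\label{eq:det}
  |w_{M,i}^t\xi|\le|v_{M,i}^t\xi|
  =\bigl|z_i+e_i^t(G_M^{-1}-I)z_M\bigr|
  \le S_1+\frac{\delta}{1-\delta}\,S_s .
\end{equation}

Now let $1\le k\le p$ and $t=2\log(p/k)\ge0$. Each $z_j^2$ has mean $1$ and
density $f(x)=e^{-x/2}/\sqrt{2\pi x}$ on $(0,\infty)$, which satisfies
$f(x+t)\le e^{-t/2}f(x)=(k/p)f(x)$. Summing $z_j^2\le t+(z_j^2-t)_+$ over the
$k$ largest $z_j^2$, we get
\begin{equation}\label{eq:trunc}
  \E[S_k]^2\le\E[S_k^2]
  \le kt+\sum_{j=1}^p\E[(z_j^2-t)_+]
  =kt+p\int_0^\infty xf(x+t)\,dx
  \le kt+k .
\end{equation}
Take the maximum over $(M,i)$ in \eqref{eq:det}, then the expectation, and
apply \eqref{eq:trunc} with $k=1$ and $k=s$.
\end{proof}

\section{Proofs for the lower bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $m=s-1$ and $\eta=c\sqrt m=\delta/(1+\delta)$. For distinct $j,l<p$ we
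have $Z_j^tZ_l=c^2$ and $Z_j^tZ_p=-c$. Let $M\in\cM_s$, $J=M\setminus\{p\}$
and $\mathbf 1_J=\sum_{j\in J}e_j$. Then $G_M-I$ is the sum of two symmetric
matrices. The first has at most $m$ non-zero entries per row, all equal to
$c^2$, so its norm is at most $mc^2=\eta^2$. The second is zero if
$p\notin M$. Otherwise it equals $-c(e_p\mathbf 1_J^t+\mathbf 1_Je_p^t)$, of
norm $c\sqrt{|J|}\le\eta$. Therefore
$\delta(X,s)\le\eta(1+\eta)\le\eta(1+\delta)=\delta$.

Next let $M=J\cup\{p\}$, where $J\subset\{1,\dots,p-1\}$ and $|J|=m$. The
vector
\[
  u_J=\sqrt{1-c^2}\,e_p+c\,\mathbf 1_J\in\R^p
\]
belongs to $\mathrm{Span}\{e_j:j\in M\}$, which is the column space of $X_M$,
and $X_M^tu_J=\sqrt{1-c^2}\,e_p$. Hence
$u_J=X_MG_M^{-1}X_M^tu_J=\sqrt{1-c^2}\,v_{M,p}$. It follows that
$w_{M,p}=u_J/\nu$, where $\nu=\sqrt{1-c^2+\eta^2}\le1+\eta$ does not depend on
$J$.

Fix $m$ disjoint blocks of size $q=\lfloor(p-1)/m\rfloor$ in
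$\{1,\dots,p-1\}$, and form $J$ by taking from each block the index of the
largest $\xi_j$. Since $\E[\xi_p]=0$,
\[
  \E[\gamma_{\cM_s,\infty}]\ge\frac{\E[u_J^t\xi]}{\nu}
  =\frac{c\,m\,a_q}{\nu}
  \ge\frac{\eta}{1+\eta}\sqrt m\,a_q
  =\frac{\delta}{1+2\delta}\sqrt m\,a_q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $L_p=\delta_p\sqrt{2s_p\log(p/s_p)}$. The third assumption gives
$\sqrt{\log p}=o(L_p)$ and forces $s_p\to\infty$. The bound of
Theorem~\ref{thm:main} increases with $\delta$, and at $\delta=\delta_p$ it
equals $(1+o(1))L_p$. Since
$\lfloor(p-1)/(s_p-1)\rfloor\sim p/s_p\to\infty$, the bound of
Proposition~\ref{prop:lower} also equals $(1+o(1))L_p$. By
\eqref{eq:quantile}, replacing the expectation by the quantile changes these
bounds by $O(1)=o(L_p)$, uniformly in $X$.
\end{proof}

\end{document}
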